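\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\val}{val}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{An approximation scheme for $k$-means with outliers\\ in low dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $k$-means clustering with outliers, in which an algorithm chooses $k$ centers and may discard $z$ input points. In constant dimension, the known polynomial-time $(1+\eps)$-approximations for general $k$ are bi-criteria algorithms: they either open $(1+\eps)k$ centers or discard $(1+O(\eps))z$ points. We give a deterministic polynomial-time approximation scheme that respects both budgets. It applies whenever the input points have bounded doubling dimension, whatever the dimension of the ambient space. The same algorithm gives approximation schemes in doubling metrics for $k$-median with outliers and for facility location with outliers and arbitrary opening costs.
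\end{abstract}

\section{Introduction}

A few stray points can move the optimal $k$-means centers far from the bulk of the data. The standard remedy, introduced for facility location problems by Charikar, Khuller, Mount, and Narasimhan \cite{CKMN}, is to let the algorithm ignore a prescribed number of points.

\begin{definition}
An instance of \emph{$k$-means with outliers} consists of $n$ points $C\subset\bbR^q$ and integers $k\ge1$ and $0\le z<n$. The task is to choose a set $S\subset\bbR^q$ of at most $k$ centers and a set $X\subseteq C$ of $n-z$ points that minimize $\sum_{u\in X}\min_{c\in S}\|u-c\|^2$.
\end{definition}

Even for $z=0$, the problem is NP-hard in the plane \cite{MNV} and APX-hard in unbounded dimension \cite{ACKS}. For $z=0$ and constant dimension, Friggstad, Rezapour, and Salavatipour \cite{FRS} and Cohen-Addad, Klein, and Mathieu \cite{CKM} proved that local search is a polynomial-time approximation scheme (PTAS).

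Outliers have been harder to handle. Chen \cite{Chen} found the first constant factor approximation for $k$-median with outliers. Krishnaswamy, Li, and Sandeep \cite{KLS} obtained the factors $7.081+\eps$ for $k$-median and $53.002+\eps$ for $k$-means, and the former was improved in \cite{GMZ}. These algorithms work in every metric, where a PTAS is impossible unless $\mathrm{P}=\mathrm{NP}$.

In low dimension, the factor $1+\eps$ has been reached by giving up one of the two budgets. Friggstad, Khodamoradi, Rezapour, and Salavatipour \cite{FKRS} open $(1+\eps)k$ centers. They also show that the natural local search, which respects both budgets, has an unbounded gap even in Euclidean space. Cohen-Addad, Feldmann, and Saulpic \cite{CFS} open $k$ centers but discard $(1+O(\eps))z$ points. Neither violation can simply be undone afterwards, since one center or one outlier can change the optimum by an arbitrary factor. To our knowledge, the existence of a true PTAS has remained open, even for $k$-means in the plane.

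We give such a PTAS. It is designed for the following discrete problem, in which the exponent $p$ is a fixed positive integer.

\begin{definition}\label{def:discrete}
An instance of the \emph{discrete problem} consists of a set $C$ of $n$ clients, a set $F$ of facilities with opening costs $f_i\ge0$, a metric $d$ on $C\cup F$, and integers $k\ge1$ and $0\le z<n$. The task is to choose $S\subseteq F$ with $|S|\le k$ and $X\subseteq C$ with $|X|=n-z$ that minimize
$$\cost(S,X)=\sum_{i\in S}f_i+\sum_{u\in X}d(u,S)^p .$$
\end{definition}

With $f\equiv0$, the cases $p=1$ and $p=2$ are $k$-median and discrete $k$-means with outliers. The case $k=|F|$ is facility location with outliers, for which \cite{FKRS} gives a PTAS in doubling metrics when all opening costs are equal.

Our approach resembles the bi-criteria algorithm for $k$-means of Makarychev, Makarychev, Sviridenko, and Ward \cite{MMSW}. They pass to a discrete instance and run multi-swap local search on solutions that overspend the budget of centers. They then add up a system of test swaps against an optimum that respects the budget, and the overspending enters the sum with a favorable sign: with $\beta k$ centers, the factor $9$ of \cite{Kanungo} drops to about $(1+2/\beta)^2$.

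We overspend the budget of outliers instead. Our search runs on solutions that discard $z+t$ points, and it pays a price $\gamma$ for each of the $t$ extra outliers. The test swaps show that, unless a good feasible solution is one swap away, a local optimum satisfies
\begin{equation}\label{eq:idea}
\cost+\gamma t\le(1+O(\eps))\,\OPT .
\end{equation}
Unlike a surplus of centers, this surplus can be removed, by raising $\gamma$ until $t=0$.

\subsection{Our Results}

\begin{theorem}\label{thm:main}
Fix $p$, $D$, and $\eps>0$. There is a deterministic polynomial-time $(1+\eps)$-approximation algorithm for the discrete problem on instances whose set of clients has doubling dimension at most $D$.
\end{theorem}

No assumption is made on the facilities. This lets us treat continuous $k$-means in any ambient dimension.

\begin{theorem}\label{thm:kmeans}
Fix $D$ and $\eps>0$. There is a deterministic polynomial-time $(1+\eps)$-approximation algorithm for $k$-means with outliers on point sets $C\subset\bbR^q$ of doubling dimension at most $D$, where $k$, $z$, and $q$ are part of the input. In particular, $k$-means with outliers has a PTAS in $\bbR^q$ for every fixed $q$.
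\end{theorem}

Increasing a penalty for outliers between rounds of local search is Chen's idea \cite{Chen}. The difficulty is the swap that finally takes the number of outliers below $z$. It may serve far more clients than necessary and cost far more than $\OPT$. We show that, after a constant number of guesses, \emph{no single test swap increases the cost by more than $O(\eps)\OPT$}. An improving test swap therefore either makes progress towards (\ref{eq:idea}) or produces a near-optimal feasible solution at once.

The guesses are a variant of the sparsification in \cite{LS,KLS}. Our test swaps follow the random partition of \cite{FRS}, with its filtering, tethered pairs, bands of scales, and balancing. We give a complete construction, since we need to bound each swap as well as their sum. Doubling data with centers in an unrestricted ambient space was considered for facility location in \cite{HJKY}.

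The degree of the polynomial in our running time is a very large function of $\eps$, $D$, and $p$. Our proof does not cover minor-free graphs, which are also studied in \cite{FKRS}. For Euclidean $k$-median, one could also try to add an outlier counter to the dynamic programs of \cite{ARR,KR}. Their analyses do not extend to squared distances.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:reduction} reduces both theorems to instances in which clients and facilities together form a doubling metric. Section~\ref{sec:search} presents and analyzes the algorithm, and Section~\ref{sec:swaps} constructs the test swaps.

\section{Preliminaries}\label{sec:prelim}

\subsection{Doubling metrics}
We allow distinct points to be at distance zero. A metric has \emph{doubling dimension} at most $D$ if every ball of radius $R$ can be covered by $2^D$ balls of radius $R/2$. Subsets of $\bbR^q$ have doubling dimension $O(q)$. Repeated halving gives two standard bounds for $0<s\le R$.
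\begin{itemize}
\item \emph{Covering.} A ball of radius $R$ can be covered by $(2R/s)^D$ balls of radius at most $s$.
\item \emph{Packing.} A ball of radius $R$ contains at most $(4R/s)^D$ points with pairwise distances greater than $s$.
\end{itemize}

\subsection{Solutions and prices}
Let $m=n-z$, write $f(S)=\sum_{i\in S}f_i$, and assume $k\le|F|$. We use the notation $\cost(S,X)$ for client sets $X$ of any size, with $d(u,\varnothing)=\infty$. The true value of a set of centers is
$$\val(S)=\min_{|X|=m}\cost(S,X).$$
For a price $\gamma>0$, define
$$L_\gamma(S,X)=\cost(S,X)+\gamma\,(m-|X|),\qquad
\Psi_\gamma(S)=\min_{|X|\le m}L_\gamma(S,X).$$
Both $\val(S)$ and $\Psi_\gamma(S)$ can be computed by sorting the clients by distance from $S$. All terms in $\Psi_\gamma$ are nonnegative, so
\begin{equation}\label{eq:raise}
\Psi_{(1+\eps)\gamma}(S)\le(1+\eps)\Psi_\gamma(S).
\end{equation}
Suppose that $X$ attains the minimum in $\Psi_\gamma(S)$. If $|X|=m$, then $\val(S)\le\Psi_\gamma(S)$. If $|X|<m$, then adding a client to $X$ cannot help, and hence
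\begin{equation}\label{eq:threshold}
d(u,S)^p\ge\gamma\qquad\text{for all }u\notin X.
\end{equation}

We fix an optimal solution $(O,X^*)$, of cost $\OPT$. For $u\in X^*$, let $o_u$ be a nearest center in $O$ and let $c_u^*=d(u,O)^p$. We assume that $\OPT>0$. A solution of cost zero, if one exists, is found by considering the locations of facilities with $f_i=0$ and opening the (at most) $k$ locations that hold the most clients.

\section{Reduction to a Doubling Instance}\label{sec:reduction}

As in \cite{MMSW}, we begin by making the set of centers finite. The required notion is due to Matou\v{s}ek \cite{Mat}.

\begin{definition}
A set $F\subset\bbR^q$ is an \emph{$\eps$-approximate centroid set} for $C$ if every nonempty $Y\subseteq C$ satisfies
$\min_{c\in F}\sum_{y\in Y}\|y-c\|^2\le(1+\eps)\min_{c\in\bbR^q}\sum_{y\in Y}\|y-c\|^2$.
\end{definition}

The construction in \cite{MMSW} uses dimension reduction. For us it is simpler to use the sampling argument of Inaba, Katoh, and Imai \cite{IKI}. Let $t=\lceil1/\eps\rceil$, and let $F$ consist of the averages of all $t$-tuples of points of $C$, so that $|F|\le n^t$. If $Y$ has centroid $\mu$ and $c$ is the average of $t$ independent uniform samples from $Y$, then
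$$\E\sum_{y\in Y}\|y-c\|^2=\sum_{y\in Y}\|y-\mu\|^2+|Y|\,\E\|c-\mu\|^2=\Big(1+\frac1t\Big)\sum_{y\in Y}\|y-\mu\|^2 .$$
Thus $F$ is an $\eps$-approximate centroid set. The guarantee holds for every subset of $C$, so it is unaffected by the choice of outliers. Restricting the centers to $F$ gives a discrete instance with $p=2$ and $f\equiv0$, at a loss of a factor $1+\eps$.

To make the distances rational, round them up to multiples of a rational number that is at most $\eps$ times the least positive distance. The result is a metric within a factor $1+\eps$ of the original one, and the clients have doubling dimension $O(D)$ in it. Theorem~\ref{thm:kmeans} therefore follows from Theorem~\ref{thm:main}.

The facilities need not form a doubling set. The next theorem, proved in Appendix~\ref{app:reduction}, repairs this.

\begin{theorem}\label{thm:reduction}
Let $\eps\in(0,1/2]$ be rational. Given an instance whose clients have doubling dimension at most $D$, we can compute in polynomial time a set $\tilde F\subseteq F$ and a metric $\tilde d\ge d$ on $C\cup\tilde F$ with the following properties.
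\begin{enumerate}
\item The doubling dimension of $\tilde d$ is bounded by a function of $\eps$ and $D$.
\item For every $i\in F$ there is $\tilde\imath\in\tilde F$ such that $f_{\tilde\imath}\le f_i$ and $\tilde d(u,\tilde\imath)\le(1+6\eps)\,d(u,i)$ for all $u\in C$.
\end{enumerate}
\end{theorem}

The optimum of the new instance is at most $(1+6\eps)^p\,\OPT$, and each of its solutions costs no more in the original instance. From now on we may assume that all of $C\cup F$ has doubling dimension at most $D$.

\section{Local Search with a Rising Price}\label{sec:search}

After rescaling $\eps$, the following theorem completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:search}
Fix $p$, $D$, and a rational $\eps\in(0,1/4]$. If $C\cup F$ has doubling dimension at most $D$, then a solution of cost at most $(1+10\eps)\OPT$ can be found in deterministic polynomial time.
\end{theorem}

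We use the constants
$$\eta=\frac{\eps}{24\cdot7^p},\qquad \rho=\rho(\eta,D),\qquad \delta=\frac{\eps}{4\rho},\qquad T=\frac1\delta\Big(\frac{16}{\eta^2}\Big)^D,$$
where $\rho$ is the swap size supplied by Lemma~\ref{lem:partition} below.

\medskip\noindent\textbf{Algorithm.}
A \emph{guess} has three parts:
\begin{itemize}
\item a power of two $U$, meant to satisfy $\OPT\le U\le2\,\OPT$;
\item a set $G$ of at most $1/\delta$ facilities, which will stay open;
\item a list of at most $T$ pairs $(u,j)\in C\times F$.
\end{itemize}
For every listed pair $(u,j)$, we delete all facilities $i$ with $d(u,i)<d(u,j)$. Let $F'$ be the set of facilities that remain. A set $S$ is \emph{admissible} if $G\subseteq S\subseteq F'$ and $|S|\le k$. Its \emph{neighbors} are the admissible sets $S'$ with $|S\triangle S'|\le\rho$, including $S$ itself.

For every guess in which $G$ is admissible, we start from $S=G$ and run a sequence of phases. The price is $\gamma=\eps U/n$ in the first phase and is multiplied by $1+\eps$ after each phase. The last phase is the first one with $\gamma>2U$. A phase proceeds as follows.
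\begin{enumerate}
\item If $\Psi_\gamma(S)>2U$, abandon the guess.
\item Examine all neighbors of $S$. If one of them, $S'$, satisfies $\Psi_\gamma(S')\le\Psi_\gamma(S)-\eps U/(2k)$, replace $S$ by $S'$ and repeat this step. Otherwise, end the phase.
\end{enumerate}
Among all sets examined under all guesses, we return one with the least value of $\val$, together with its $m$ nearest clients. Note that the search is guided by $\Psi_\gamma$, while the output is selected by $\val$. The output may be a neighbor to which the search never moved.

\medskip\noindent\textbf{Analysis.}
The optimum lies between the least positive number among the $f_i$ and $d(u,i)^p$ and the sum of all these numbers. So only polynomially many values of $U$ need to be tried, and there are polynomially many guesses. Each guess has $O(\eps^{-1}\log(n/\eps))$ phases, and each phase makes at most $4k/\eps$ moves. Every set has $|F|^{O(\rho)}$ neighbors. Hence the running time is polynomial.

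To bound the cost, define for each facility $i$ the set of clients that are noticeably closer to $i$ than to the optimum:
$$N(i)=\{u\in X^*:\ d(u,i)<(1-\eta)\,d(u,O)\}.$$
We call a guess \emph{good} if $\OPT\le U\le2\,\OPT$, $G\subseteq O\subseteq F'$, and
\begin{align}
f_o+\sum_{u\in X^*:\,o_u=o}c_u^*&\le\delta U&&\text{for all }o\in O\setminus G,\label{eq:open}\\
\sum_{u\in N(i)}c_u^*&\le\delta U&&\text{for all }i\in F'.\label{eq:close}
\end{align}
Condition (\ref{eq:open}) makes it cheap to open an optimal center and serve its clients. Condition (\ref{eq:close}) makes it cheap to close one of our centers. Lemma~\ref{lem:guess} shows that a good guess exists. Lemma~\ref{lem:step} shows that, under a good guess, every admissible $S$ with $\OPT+2\eps U<\Psi_\gamma(S)\le2U$ has a neighbor $S'$ such that
\begin{equation}\label{eq:step}
\Psi_\gamma(S')\le\Psi_\gamma(S)-\frac{\eps U}{2k}\qquad\text{or}\qquad\val(S')\le\Psi_\gamma(S)+\eps U.
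\end{equation}

Fix a good guess, and suppose for contradiction that every examined set has $\val>\OPT+5\eps U$. We claim that every phase starts with $\Psi_\gamma(S)\le\OPT+4\eps U\le2U$ and ends with $\Psi_\gamma(S)\le\OPT+2\eps U$.

The first phase starts with $\Psi_\gamma(G)\le f(G)+\gamma m\le\OPT+\eps U$. Within a phase, $\Psi_\gamma(S)$ only decreases. At its end, the first alternative in (\ref{eq:step}) is excluded by the stopping rule, and the second by our supposition. Thus $\Psi_\gamma(S)\le\OPT+2\eps U$ at that point. By (\ref{eq:raise}), the next phase starts with a value of at most $(1+\eps)(\OPT+2\eps U)\le\OPT+4\eps U$. This proves the claim. In particular, the guess is never abandoned.

At the end of the last phase we have $\Psi_\gamma(S)\le2U<\gamma$, so the minimum in $\Psi_\gamma(S)$ is attained with $|X|=m$. Then $\val(S)\le\OPT+2\eps U$, a contradiction. Therefore the output costs at most $\OPT+5\eps U\le(1+10\eps)\OPT$.

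\subsection{Detailed Analysis of the Local Search}

\begin{lemma}\label{lem:guess}
A good guess exists.
\end{lemma}
\begin{proof}
Choose a power of two $U$ with $\OPT\le U\le 2\,\OPT$, and let $G$ consist of the centers of $O$ that violate the inequality in (\ref{eq:open}). The left-hand sides of these inequalities add up to $\OPT\le U$ over $O$, so $|G|\le1/\delta$.

We build the list one pair at a time. All pairs have the form $(u,o_u)$, so no center of $O$ is ever deleted. Suppose that a surviving facility $i$ violates (\ref{eq:close}), and let $r=d(i,O)$. For $u\in N(i)$, the triangle inequality gives
$$d(u,O)<(1-\eta)\,d(u,O)+r\qquad\text{and}\qquad r\le d(i,u)+d(u,O)<2\,d(u,O).$$
Hence $r>0$, and $N(i)$ lies in the ball of radius $r/\eta$ around $i$. Cover this ball by $(16/\eta^2)^D$ balls of radius at most $\eta r/8$. One of them contains a set $A\subseteq N(i)$ with $\sum_{v\in A}c_v^*>U/T$. Pick any $u\in A$ and add $(u,o_u)$ to the list.

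For every $v\in A$ and every facility $i'$ that still survives,
$$d(v,i')\ge d(u,O)-d(u,v)\ge d(v,O)-2\,d(u,v)\ge d(v,O)-\frac{\eta r}2>(1-\eta)\,d(v,O).$$
Thus $v\notin N(i')$. It follows that the sets $A$ from different rounds are disjoint. Since $\sum_{v\in X^*}c_v^*\le U$, there are at most $T$ rounds.
\end{proof}

The test swaps come from the next lemma, which we prove in Section~\ref{sec:swaps}. We write $S\sqcup O$ for the disjoint union, in which a facility of $S\cap O$ has two copies. For $P\subseteq S\sqcup O$, the result of swapping $P$ is $S_P=(S\setminus P)\cup(O\cap P)$.

\begin{lemma}\label{lem:partition}
For every $\eta\in(0,1/2]$ and $D$ there is an integer $\rho$ with the following property. Let $S$ and $O\ne\varnothing$ be sets of at most $k$ points each in a metric of doubling dimension at most $D$. Then there is a random partition of $S\sqcup O$ into groups of size at most $\rho$ such that, with $P(i)$ denoting the group that contains $i$:
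\begin{enumerate}
\item $|S_P|\le k$ for every group $P$, and the two copies of a point of $S\cap O$ are in the same group;
\item for all $i\in S$ and $o\in O$, we always have $d(i,S_{P(i)})\le3\,d(i,o)$;
\item for all $i\in S$ and $o\in O$, with probability at least $1-\eta$,
$$\min\{d(i,S_{P(i)}),\,d(o,S_{P(i)})\}\le\eta\,d(i,o).$$
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:tests}
Fix a good guess. Let $S$ be admissible with $\Psi_\gamma(S)\le2U$, and suppose that the minimum in $\Psi_\gamma(S)$ is attained by a set $X$ with $|X|<m$. Then there are at most $2k$ pairs $(S_P,X_P)$, where $S_P$ is a neighbor of $S$ and $X_P\subseteq C$, such that
\begin{align}
\sum_P\big(L_\gamma(S_P,X_P)-\Psi_\gamma(S)\big)&\le\OPT-\Psi_\gamma(S)+\eps U,\label{eq:sum}\\
\cost(S_P,X_P)&\le\cost(S,X)+\eps U\qquad\text{for every }P.\label{eq:each}
\end{align}
\end{lemma}
\begin{proof}
For $u\in X$, let $i_u$ be a nearest center in $S$ and let $c_u=d(u,S)^p$. Apply Lemma~\ref{lem:partition} to $S$ and $O$. There are at most $2k$ groups. Since $G\subseteq S\cap O$ and $O\subseteq F'$, property~1 shows that every $S_P$ is a neighbor of $S$.

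\emph{Choice of the partition.}
For $u\in X\cap X^*$, put $M_u=\max\{d(u,S),d(u,O)\}$, so that $d(i_u,o_u)\le2M_u$. Define the error
$$e_u=\max\big\{0,\ d(u,S_{P(i_u)})^p-M_u^p\big\}.$$
By property~2, we always have $d(u,S_{P(i_u)})\le7M_u$. By property~3, we have $d(u,S_{P(i_u)})\le(1+2\eta)M_u$ with probability at least $1-\eta$. Convexity gives $(1+2\eta)^p\le1+2^{p+1}\eta$, and therefore
$$\E\,e_u\le(2^{p+1}+7^p)\,\eta M_u^p\le2\cdot7^p\eta\,(c_u+c_u^*).$$
The numbers $c_u+c_u^*$ add up to at most $3U$. We can thus fix a partition with
\begin{equation}\label{eq:errors}
\sum_{u\in X\cap X^*}e_u\le6\cdot7^p\eta U=\frac{\eps U}4 .
\end{equation}

\emph{The test solutions.}
For a group $P$, we obtain $X_P$ from $X$ in two steps. We drop the clients $u\in X\setminus X^*$ with $i_u\in P$. We add the clients $u\in X^*\setminus X$ with $o_u\in P$ and $o_u\notin G$.

When we pass from $(S,X)$ to $(S_P,X_P)$, the opening cost changes by $f(O\cap P)-f(S\cap P)$. A dropped client saves $c_u$, and an added client costs at most $c_u^*$. A client of $X\setminus X^*$ that is not dropped keeps its center, so its cost does not increase. For $u\in X\cap X^*$, the cost changes by at most
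\begin{equation}\label{eq:cases}
\begin{cases}
c_u^*-c_u&\text{if }i_u\in P,\ o_u\in P,\\
\max\{0,c_u^*-c_u\}+e_u&\text{if }i_u\in P,\ o_u\notin P,\\
\min\{0,c_u^*-c_u\}&\text{if }i_u\notin P,\ o_u\in P,\\
0&\text{if }i_u\notin P,\ o_u\notin P.
\end{cases}
\end{equation}

\emph{Proof of (\ref{eq:sum}).}
Every center lies in exactly one group. Summed over the groups, the bounds (\ref{eq:cases}) for a client $u$ give at most $c_u^*-c_u+e_u$. Since $\Psi_\gamma(S)=L_\gamma(S,X)$, the left-hand side of (\ref{eq:sum}) is at most
$$f(O)-f(S)+\sum_{u\in X\setminus X^*}(\gamma-c_u)
+\sum_{\substack{u\in X^*\setminus X\\ o_u\notin G}}(c_u^*-\gamma)
+\sum_{u\in X\cap X^*}(c_u^*-c_u+e_u).$$
If $u\in X^*\setminus X$ and $o_u\in G\subseteq S$, then $c_u^*\ge d(u,S)^p\ge\gamma$ by (\ref{eq:threshold}). Removing the restriction $o_u\notin G$ can therefore only increase the expression. As $|X^*|=m$, it then equals
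$$\OPT-\cost(S,X)-\gamma(m-|X|)+\sum_u e_u=\OPT-\Psi_\gamma(S)+\sum_u e_u .$$
Together with (\ref{eq:errors}), this proves (\ref{eq:sum}).

\emph{Proof of (\ref{eq:each}).}
The centers of $G$ are already open. By (\ref{eq:open}), the newly opened centers and the added clients cost at most $\rho\delta U=\eps U/4$ in total.

The only other costs that can increase are those of clients $u\in X\cap X^*$ with $i_u\in P$. Each of them increases by at most $\max\{0,c_u^*-c_u\}+e_u$. The terms $e_u$ contribute at most $\eps U/4$. We bound the remaining terms in two classes.
\begin{itemize}
\item For clients with $u\in N(i_u)$, we bound the term by $c_u^*$. By (\ref{eq:close}), these clients contribute at most $\delta U$ for each center in $S\cap P$, and so at most $\eps U/4$ in total.
\item For the other clients, $c_u\ge(1-\eta)^pc_u^*\ge(1-p\eta)c_u^*$. They contribute at most $p\eta\,\OPT\le\eps U/4$.
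\end{itemize}
The four contributions add up to at most $\eps U$.
\end{proof}

\begin{lemma}\label{lem:step}
Fix a good guess. If $S$ is admissible and $\OPT+2\eps U<\Psi_\gamma(S)\le2U$, then some neighbor $S'$ of $S$ satisfies (\ref{eq:step}).
\end{lemma}
\begin{proof}
Let $X$ attain the minimum in $\Psi_\gamma(S)$. If $|X|=m$, then $S'=S$ satisfies the second alternative. Otherwise, apply Lemma~\ref{lem:tests}. The right-hand side of (\ref{eq:sum}) is less than $-\eps U$, so some group $P$ has
$$L_\gamma(S_P,X_P)\le\Psi_\gamma(S)-\frac{\eps U}{2k}.$$
If $|X_P|\le m$, then $\Psi_\gamma(S_P)\le L_\gamma(S_P,X_P)$, and the first alternative holds. If $|X_P|>m$, then (\ref{eq:each}) gives
$$\val(S_P)\le\cost(S_P,X_P)\le\cost(S,X)+\eps U\le\Psi_\gamma(S)+\eps U,$$
which is the second alternative.
\end{proof}

\section{Construction of the Test Swaps}\label{sec:swaps}

We now prove Lemma~\ref{lem:partition}. The partition is used only in the analysis. If $S$ is empty, singleton groups suffice, so assume that it is not. We call $S$ and $O$ the two \emph{sides} of $S\sqcup O$. The \emph{scale} $r_x$ of a center $x$ is its distance to the opposite side.

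We first tie some pairs of centers together, so that every swap leaves an open center near every center. We then select well-separated representatives and partition them at random, by scale and by location, into blocks of bounded size. Finally, we merge blocks so that every swap respects the budget $k$.

\medskip\noindent\textbf{Tethers.}
Call a pair $(i,o)\in S\times O$ \emph{snug} if $d(i,o)\le2\min\{r_i,r_o\}$. Scan the snug pairs in nondecreasing order of length, beginning with the pairs formed by the two copies of a point of $S\cap O$. Select a pair if neither of its ends belongs to a pair selected earlier. The selected pairs are the \emph{tethers}. A \emph{unit} is either a tether or a center that lies in no tether. Every group will be a union of units.

\begin{lemma}\label{lem:tether}
If $P$ is a union of units, then $d(x,S_P)\le3r_x$ for every $x\in S\sqcup O$.
\end{lemma}
\begin{proof}
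Let $x_0=x$, and let $x_{j+1}$ be a center nearest to $x_j$ on the opposite side. Stop at the first $j$ with $r_{x_{j+1}}\ge r_{x_j}/2$, which exists because there are finitely many centers. Then $x_j$ and $x_{j+1}$ form a snug pair of length $r_{x_j}\le r_x$. The earlier steps shrink geometrically, so both points are within $2r_x$ of $x$. By the greedy rule, one of them lies in a tether of length at most $r_x$. Both ends of this tether are within $3r_x$ of $x$. If the tether is contained in $P$, its end in $O$ belongs to $S_P$. Otherwise, its end in $S$ does.
\end{proof}

\noindent\textbf{Representatives.}
On each side separately, scan the centers of positive scale in nondecreasing order of scale. If a representative already chosen on that side is within $\eta r_x$ of the current center $x$, let $x'$ be such a representative. Otherwise, make $x$ a \emph{representative} and put $x'=x$. Then
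\begin{equation}\label{eq:rep}
d(x,x')\le\eta r_x\qquad\text{and}\qquad(1-\eta)r_x\le r_{x'}\le r_x .
\end{equation}
Two representatives $x,y$ on the same side satisfy $d(x,y)>\eta\max\{r_x,r_y\}$.

In every unit that contains a representative, choose one representative as the \emph{label} of the unit. The length of a tether is at least the larger scale of its ends and at most twice the smaller one. So if a representative $x$ lies in a unit with label $a$, then
\begin{equation}\label{eq:label}
d(x,a)\le2r_x\qquad\text{and}\qquad r_x/2\le r_a\le2r_x .
\end{equation}

\noindent\textbf{Blocks.}
Let $H=(24/\eta)^{2/\eta}$ and $\Lambda=144\cdot8^{D+1}/\eta^2$. Draw $\xi$ uniformly from $[0,1)$, and place each label $a$ in the \emph{band} with index $\lfloor\log_Hr_a+\xi\rfloor$. The scales in band $t$ lie in $[R/H,R)$, where $R=H^{t+1-\xi}$.

We split this band into cells by random ball carving, as in \cite{CKR}. Put $\Delta=\Lambda R$. Take a maximal set of labels of the band with pairwise distances greater than $\Delta/4$, order it arbitrarily, and call its members \emph{seeds}. Draw $\tau$ uniformly from $[\Delta/4,\Delta/2]$, and assign each label of the band to the first seed within distance $\tau$. The labels assigned to one seed form a \emph{cell}.

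A \emph{block} is the union of the units whose labels lie in one cell. Every unit without a label is a block of its own.

A cell lies in a ball of radius $\Delta/2$, and its labels on one side are more than $\eta R/H$ apart. By the packing bound, it has at most $(2\Lambda H/\eta)^D$ labels on each side. Hence every block has at most $B=\lceil4(2\Lambda H/\eta)^D\rceil$ centers.

\begin{lemma}\label{lem:cut}
Let $\ell>0$, and let $a,b$ be labels with $r_a,r_b\in[\eta\ell/12,\,2\ell]$ and $d(a,b)\le6\ell$. Then $a$ and $b$ lie in different blocks with probability at most $\eta$.
\end{lemma}
\begin{proof}
The two labels fall into different bands with probability at most $|\log_H(r_a/r_b)|\le\log_H(24/\eta)=\eta/2$.

Now fix a value of $\xi$ for which they lie in the same band. Then $d(a,b)\le72r_a/\eta\le72R/\eta$. If they end up in different cells, then $\tau$ lies between $d(y,a)$ and $d(y,b)$ for some seed $y$ within $\Delta/2$ of $a$ or of $b$. By the packing bound, there are at most $2\cdot8^D$ such seeds. For each of them, the event has probability at most $4d(a,b)/\Delta$. The total is at most $8^{D+1}\cdot72/(\eta\Lambda)=\eta/2$.
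\end{proof}

\noindent\textbf{Balancing.}
Pad each side with dummy elements until it has exactly $k$ elements, and make every dummy a block of its own. The \emph{imbalance} of a block is its number of elements from $O$ minus its number of elements from $S$. The imbalances are integers in $[-B,B]$ with sum zero.

If there are at most $2B+1$ blocks, we merge them into one group. Otherwise, order the blocks so that all prefix sums of the imbalances stay in $[-B,B]$. This is done by taking a negative block whenever the current sum is positive, and a positive block whenever it is negative. Among the first $2B+2$ prefix sums, including the empty one, two are equal. The at most $2B+1$ blocks between them have total imbalance zero. Merge these blocks into a group and repeat with the rest. At the end, delete the dummies and any empty groups.

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
Every group has at most $\rho=B(2B+1)$ centers. With the dummies included, each swap removes as many elements as it adds, so $|S_P|\le k$. The two copies of a point of $S\cap O$ form a tether. This proves property~1.

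Fix $i\in S$ and $o\in O$, and let $\ell=d(i,o)$ and $P=P(i)$. Since $r_i,r_o\le\ell$, Lemma~\ref{lem:tether} gives property~2. It also gives the inequality in property~3, with probability one, if $\min\{r_i,r_o\}\le\eta\ell/3$.

In the remaining case, $r_i,r_o\in(\eta\ell/3,\ell]$. By (\ref{eq:rep}), the representatives $i'$ and $o'$ are within $\eta\ell$ of $i$ and $o$, respectively, and their scales lie in $[\eta\ell/6,\ell]$. Let $a$ and $b$ be the labels of their units. By (\ref{eq:label}), we have $r_a,r_b\in[\eta\ell/12,2\ell]$ and
$$d(a,b)\le2\ell+\eta\ell+\ell+\eta\ell+2\ell\le6\ell .$$
By Lemma~\ref{lem:cut}, the centers $i'$ and $o'$ lie in the same block with probability at least $1-\eta$. Suppose that they do. If this block is not contained in $P$, then $i'\in S_P$ and $d(i,S_P)\le\eta\ell$. If it is contained in $P$, then $o'\in S_P$ and $d(o,S_P)\le\eta\ell$.
\end{proof}

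\appendix

\section{Proof of Theorem~\ref{thm:reduction}}\label{app:reduction}

We describe each facility by its rounded distances to a constant number of nearby clients, much as portals are used in \cite{ARR}, and we keep one facility for each description.

For every power of two $\lambda$ that is needed, fix a maximal set $C_\lambda\subseteq C$ with pairwise distances greater than $\eps\lambda$. Every client is within $\eps\lambda$ of $C_\lambda$. Consider a facility $i$.
\begin{itemize}
\item If $d(i,C)=0$, its \emph{level} is $0$. Its only \emph{portal} is a client $w$ with $d(i,w)=0$, and we set $\ell_i(w)=0$.
\item Otherwise, its level is the power of two $\lambda$ with $d(i,C)\le\lambda<2\,d(i,C)$. Its portals are the points $w\in C_\lambda$ with $d(i,w)\le2\lambda/\eps$, and $\ell_i(w)$ is $d(i,w)$ rounded up to a multiple of $\eps\lambda$.
\end{itemize}
The \emph{profile} of $i$ consists of its level, its portals, and the function $\ell_i$. Let $\tilde F$ contain one cheapest facility of each profile that occurs.

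Form a graph on $C\cup\tilde F$. Join every two clients by an edge whose length is their distance, and join each $i\in\tilde F$ to each of its portals $w$ by an edge of length $\ell_i(w)$. Let $\tilde d$ be the shortest-path metric. No edge is shorter than the original distance between its ends. Hence $\tilde d\ge d$, with equality on $C$.

\begin{lemma}
For every $i\in F$ and $u\in C$, some portal $w$ of $i$ satisfies $\ell_i(w)+d(w,u)\le(1+6\eps)\,d(u,i)$.
\end{lemma}
\begin{proof}
This is clear at level $0$, so let $i$ have level $\lambda>0$. If $d(u,i)\le\lambda/\eps$, take $w\in C_\lambda$ within $\eps\lambda$ of $u$. Then $w$ is a portal. Since $\lambda<2\,d(u,i)$,
$$\ell_i(w)+d(w,u)\le d(u,i)+3\eps\lambda\le(1+6\eps)\,d(u,i).$$
If $d(u,i)>\lambda/\eps$, take $w\in C_\lambda$ within $\eps\lambda$ of a client nearest to $i$. Then $w$ is a portal with $\ell_i(w)\le\lambda+2\eps\lambda\le2\lambda$, and
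$$\ell_i(w)+d(w,u)\le2\ell_i(w)+d(u,i)\le4\lambda+d(u,i)\le(1+4\eps)\,d(u,i).\qedhere$$
\end{proof}

Part~2 of the theorem follows by taking $\tilde\imath$ to be the member of $\tilde F$ with the same profile as $i$. The last step of the proof also shows that a facility of level $\lambda$ in $\tilde F$ is within $\tilde d$-distance $2\lambda$ of a client. It remains to prove part~1.

\begin{lemma}
Let $K=(160/\eps^2)^D$. Every $\tilde d$-ball of radius $R>0$ can be covered by $24^D+4(2/\eps^2+2)^K$ balls of radius $R/2$.
\end{lemma}
\begin{proof}
Facilities are adjacent only to clients, so a ball without clients is a single point. Otherwise, fix a client $y$ in the ball. Every point of the ball is within $2R$ of $y$.

Consider first the clients in the ball and its facilities of level at most $R/8$. Each of them is within $R/4$ of a client that is within $3R$ of $y$. Those clients can be covered by $24^D$ balls of radius $R/4$. Doubling the radii covers all the points under consideration.

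Now let $i$ be a facility in the ball of level $\lambda>R/8$. A shortest path from $i$ to the center of the ball, or to $y$ if $i$ is the center, has length at most $R$ and passes through a client. Thus $d(i,C)\le R$ and $\lambda<2R$, which leaves at most four possible levels. Fix one of them. All portals of such facilities lie in $C_\lambda$, within distance $2R+4R/\eps\le5R/\eps$ of $y$. The points of $C_\lambda$ are more than $\eps R/8$ apart, so at most $K$ of them can occur as portals. In a given profile, each of these points is either not a portal or has one of at most $2/\eps^2+1$ lengths. Hence the ball contains at most $4(2/\eps^2+2)^K$ facilities of level greater than $R/8$, and we cover each of them by its own ball.
\end{proof}

\end{document}
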